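\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{{\rm U}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HCn}{{\rm H}_\C^n}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\title{Real reflections and products of conjugacy classes in complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that elements of $\PU(n,1)$ with trivial product are conjugate, one by one, to products
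$\sigma_1\sigma_2,\sigma_2\sigma_3,\dots,\sigma_k\sigma_1$ of real reflections, provided that they have no common
fixed point at infinity or that none of them is parabolic. This extends a theorem of Falbel and Wentworth on
compact unitary groups. We prove the same result in $\U(p,q)$ for all elliptic tuples, and for irreducible tuples of
any type under a condition on their multiplicities.
\end{abstract}

\section{Introduction}

Three rotations of the sphere whose product is the identity always come from a triangle: each of them is the product
of the reflections in two sides. Deciding which rotation angles can occur is therefore a problem in trigonometry.
In any Lie group one can ask which conjugacy classes $\mathcal C_1,\dots,\mathcal C_k$ admit a solution of
\begin{equation}\label{horn}
A_1A_2\cdots A_k=1,\qquad A_i\in\mathcal C_i.
\end{equation}
This is the \textit{multiplicative Horn problem}. Given a family of involutions playing the role of reflections, the
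analogues of polygons are the solutions of the form
\begin{equation}\label{cycle}
A_1=\sigma_1\sigma_2,\quad A_2=\sigma_2\sigma_3,\quad\dots,\quad A_k=\sigma_k\sigma_1 .
\end{equation}

For the group $\U(p,q)$ the natural involutions are the conjugates of complex conjugation, which we call
\textit{real reflections}. Their fixed sets are Lagrangian subspaces, and solutions of the form \eqref{cycle} are
called \textit{Lagrangian}. In signature $(n,1)$ they induce the antiholomorphic isometric involutions of complex
hyperbolic space $\HCn$. These are a standard tool for building fundamental domains, see \cite{FZ} and \cite{DFP}.
In this paper we answer the following question.

\medskip
\textit{If conjugacy classes of $\PU(n,1)$ admit a solution of \eqref{horn}, do they admit a Lagrangian solution?}
\medskip

A given solution is seldom Lagrangian. The irreducible solutions of \eqref{horn}, taken up to conjugation, form a
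symplectic manifold, and the Lagrangian ones form a submanifold of half its dimension, fixed by an involution.
For three elements of $\PU(2,1)$, Paupert and Will \cite{PW} describe this submanifold in terms of the eigenvalues
of $[A_1,A_2]$. What has to be decided is whether it can be empty.

For the compact group $\U(n)$, Falbel and Wentworth \cite{FW1} proved that a Lagrangian solution exists whenever a
solution does. Schaffhauser \cite{Sc1,Sc2} treated compact simply connected groups by means of a real convexity
theorem for group-valued momentum maps. For indefinite forms, compactness and convexity are both lost. Paupert
\cite{Pa} studied products of two elliptic classes of $\PU(2,1)$, together with triples of real reflections, and
found that the elliptic classes of products fill a union of up to three convex polygons. Marc-Zwecker \cite{Ma} studied the
elliptic problem in $\PU(n,1)$, and showed that for $n=2$ its solution set is a union of five polytopes. Loxodromic
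classes are considered in \cite{FW2}. We know of no earlier general result on the existence of Lagrangian
solutions in $\PU(n,1)$ for $n\geqslant 3$, or in $\U(p,q)$.

Our main result (Theorem \ref{mainPU}) holds in all dimensions, for any number of classes, and for isometries of
all three types.

\begin{thm*}
Let $A_1,\dots,A_k\in\PU(n,1)$ satisfy $A_1\cdots A_k=1$. Assume that the $A_i$ have no common fixed point in
$\partial\HCn$, or that none of them is parabolic. Then there exist real reflections
$\sigma_1,\dots,\sigma_k,\sigma_{k+1}=\sigma_1$ such that $\sigma_i\sigma_{i+1}$ is conjugate to $A_i$ in $\PU(n,1)$
for every $i$.
\end{thm*}

Most of it follows from a statement in arbitrary signature (Theorem \ref{mainU}), which is also valid for punctured
surfaces of higher genus. For $A\in\U(p,q)$, let $m(A,\lambda,a)$ be the number of Jordan blocks of $A$ with
eigenvalue $\lambda$ and size at least $a$. Let $d=d(A_1,\dots,A_k)$ be the greatest common divisor of all the integers
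\begin{equation}\label{defd}
m(A_i,\lambda,a)\ \mbox{ with } |\lambda|=1,\qquad 2\,m(A_i,\lambda,a)\ \mbox{ with } |\lambda|>1 .
\end{equation}

\begin{thm*}
Let $A_1,\dots,A_k\in\U(p,q)$ satisfy $A_1\cdots A_k=1$.
\begin{itemize}
\item[(a)] If all the $A_i$ are elliptic, their conjugacy classes admit a Lagrangian solution.
\item[(b)] If the $A_i$ act irreducibly and $d\cdot\min(p,q)<p+q$, their conjugacy classes admit an irreducible
Lagrangian solution.
\end{itemize}
\end{thm*}

The case $q=0$ is the theorem of Falbel and Wentworth. The inequality in (b) holds as soon as some $A_i$ has a
simple eigenvalue of modulus one. It also holds for every irreducible tuple in $\U(n,1)$ with $n\geqslant2$.
Examples in section \ref{examples} show that neither this inequality nor the hypothesis of the first theorem can be
omitted. We do not classify the exceptions to (b) in higher rank.

The proof goes as follows. A solution of \eqref{horn} is a local system on a sphere with $k$ punctures, which we
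place on the real line. Non-abelian Hodge theory turns it into a parabolic Higgs bundle, and Higgs bundles defined
over $\R$ give Lagrangian solutions (Lemma \ref{realLag}). So we look for a real Higgs bundle with prescribed local
data. Scaling the Higgs field to zero degenerates the given one to a sum of \textit{chains}. We show that every
chain belongs to a smooth connected family containing real members (Proposition \ref{chainsreal}). For elliptic
classes this finishes the proof.

Parabolic and loxodromic classes are changed by the degeneration, so we must then deform back, and do so over
$\R$. The obstructions to this deformation are dual to the \textit{odd endomorphisms} of the limit, and the
inequality in (b) allows us to rule these out (Lemma \ref{noodd}). In $\PU(n,1)$ only certain groups preserving a
complex line escape this argument. We treat them in section \ref{line}, using a non-split extension.

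As applications, we show that every component of the character variety of the rotation group of a Coxeter polygon contains a
representation generated by real reflections, and we obtain a normal form for commutators in $\U(n,1)$.

Section 2 collects the facts we need about Higgs bundles, and section 3 is devoted to chains. The main results are
proved in section 4. Section 5 contains the applications and examples.

\section{Preliminaries}

\subsection{Lagrangian representations}\label{lagrep}

Let $\C^{p,q}$ be $\C^N$, $N=p+q$, with a Hermitian form of signature $(p,q)$. A \textit{real reflection} is an
antilinear involution $\sigma$ such that $\langle\sigma x,\sigma y\rangle=\overline{\langle x,y\rangle}$. Its fixed
space contains an orthonormal basis, in which $\sigma$ is complex conjugation. An element of $\U(p,q)$ is
\textit{elliptic} if it is diagonalizable with eigenvalues of modulus one.

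Throughout, $X$ is a compact connected Riemann surface with an antiholomorphic involution $c$, and $D$ is a
non-empty finite set of fixed points of $c$. Thus $X$ is an algebraic curve over $\R$ and $D$ consists of real
points. We choose a fixed point $o\notin D$ of $c$ and write $\pi=\pi_1(X\setminus D,o)$. The \textit{boundary
classes} of a representation $\rho:\pi\to\U(p,q)$ are the $\U(p,q)$-conjugacy classes of its monodromies around the
points of $D$. They define an integer $d(\rho)$ by \eqref{defd}. A \textit{relative character variety} is the space of
conjugacy classes of completely reducible representations with given boundary classes.

\begin{dfn}
A representation $\rho:\pi\to\U(p,q)$ is \emph{Lagrangian} if there is a real reflection $\sigma$ such that
$\rho(c_*\gamma)=\sigma\rho(\gamma)\sigma$ for all $\gamma\in\pi$.
\end{dfn}

To recover \eqref{cycle}, take $X=\C{\rm P}^1$, $c(z)=\bar z$, $D=\{t_1<\dots<t_k\}\subset\R$ and $o=\infty$. For
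$2\leqslant i\leqslant k$, let $\delta_i$ be the loop running down a vertical line between $t_{i-1}$ and $t_i$, and
put $\delta_1=\delta_{k+1}=1$. Then $\pi$ is free on $\delta_2,\dots,\delta_k$, and $c_*\delta_i=\delta_i^{-1}$. The
loop $\gamma_i=\delta_i^{-1}\delta_{i+1}$ encircles $t_i$, and $\gamma_1\cdots\gamma_k=1$. The condition in the
definition says that each $\sigma_i=\sigma\rho(\delta_i)$ is an involution, and then
$\rho(\gamma_i)=\sigma_i\sigma_{i+1}$.

\subsection{Parabolic Higgs bundles}

\paragraph{Flags and weights:}
A \textit{flagged bundle} is a vector bundle $E$ on $X$ with a flag
\[
E_t=E_{t,1}\supset E_{t,2}\supset\dots\supset E_{t,\ell_t+1}=0
\]
at each $t\in D$. Its \textit{pieces} are the spaces $G_{t,j}=E_{t,j}/E_{t,j+1}$, which may be zero. Subbundles and
quotients carry the induced flags. A \textit{system of weights} $\alpha$ consists of real numbers
$\alpha_{t,1}\leqslant\dots\leqslant\alpha_{t,\ell_t}<\alpha_{t,1}+1$. We call it \textit{standard} if the weights at
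each point are distinct and lie in $[0,1)$. The number
\[
\deg_\alpha E=\deg E+\sum_{t,j}\alpha_{t,j}\dim G_{t,j}
\]
is additive in exact sequences. On bundles of rank at most $N$, it takes finitely many values modulo $\Z$. Refining
the flags and repeating the weights changes neither $\deg_\alpha E$ nor the degrees of subbundles.

\begin{lem}\label{degree}
If $f:E\to E'$ preserves the flags and is generically an isomorphism, then $\deg_\alpha E\leqslant\deg_\alpha E'$.
\end{lem}
\begin{proof}
Let $e_t=\dim\ker f_t$. Then $\deg E'-\deg E\geqslant\sum_{t\in D}e_t$, and
$\dim E'_{t,j}\geqslant\dim E_{t,j}-e_t$. The weights at $t$ contribute
$\alpha_{t,1}\rk E+\sum_{j\geqslant2}(\alpha_{t,j}-\alpha_{t,j-1})\dim E_{t,j}$ to $\deg_\alpha E$, so their
contribution drops by at most $e_t$ when $E$ is replaced by $E'$.
\end{proof}

\paragraph{Higgs fields:}
Write $\omega=K_X(D)$. A \textit{Higgs bundle} is a flagged bundle $E$ with a map $\varphi:E\to E\otimes\omega$ whose
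residue at each $t\in D$ preserves the flag. We denote by $R_{t,j}$ the endomorphism of $G_{t,j}$ induced by this
residue. Morphisms preserve the flags and commute with the Higgs fields. We say that $E$ is
\textit{$\alpha$-semistable} if $\deg_\alpha E=0$ and $\deg_\alpha F\leqslant0$ for every $\varphi$-invariant
subbundle $F$. It is \textit{$\alpha$-stable} if the inequality is strict for $F\neq0,E$, and
\textit{$\alpha$-polystable} if it is a direct sum of $\alpha$-stable Higgs bundles. Stability and semistability are
Zariski open in families. For standard weights, semistable Higgs bundles form an abelian category whose simple objects
are the stable ones.

A \textit{graded} Higgs bundle has a decomposition $E=E^+\oplus E^-$ into flagged bundles, for which $\varphi$ is
\textit{odd}, that is, exchanges the two summands. Its \textit{signature} is $(\rk E^+,\rk E^-)$. Its \textit{local
data} are the weights and the pairs $(G_{t,j},R_{t,j})$, taken up to even isomorphism. Stability will always refer to
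all invariant subbundles, graded or not.

\paragraph{Duality:}
Let $\cP(E,E')$ be the sheaf of flag-preserving maps $E\to E'$, and $\cS(E,E')$ the subsheaf of maps inducing zero
on all pieces. The trace identifies the dual of $\cS(E,E')$ with $\cP(E',E)(D)$, see \cite{Y}.

\begin{lem}\label{dual}
Let $E,E'$ be Higgs bundles, and let $\mathcal A$ be $\cP(E,E')$ or $\cS(E,E')$. Assume that
$u\mapsto\varphi'u-u\varphi$ defines a complex $\mathcal A\to\cS(E,E')\otimes\omega$, placed in degrees $0$ and $1$.
Then its hypercohomology group $\HH^2$ is dual to the space of morphisms of Higgs bundles $E'\to E$.
\end{lem}
\begin{proof}
This group is the cokernel of $H^1(\mathcal A)\to H^1(\cS(E,E')\otimes\omega)$. By Serre duality, its dual is the
kernel of the transposed map $g\mapsto g\varphi'-\varphi g$ on $H^0(\cP(E',E))$.
\end{proof}

In the presence of gradings the complex splits. The summand whose second term consists of maps of degree $i$ is
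then paired with morphisms of degree $-i$.

\subsection{Higgs bundles and representations}

Call a graded Higgs bundle with standard weights \textit{admissible} if it is polystable and all eigenvalues of the
$R_{t,j}$ lie in $i\R$. The following result is due to Simpson \cite{Si1} for ${\rm GL}(N,\C)$, and to Biquard,
Garc\'ia-Prada and Mundet i Riera for real groups (sections 5--7 of \cite{BGM}). We state the case of $\U(p,q)$ and of
local systems with trivial filtrations.

\begin{thm}\label{nah}
\begin{itemize}
\item[(a)] An admissible Higgs bundle has a harmonic metric $h$ adapted to its weights, unique up to automorphisms of
the underlying ungraded Higgs bundle. One can choose $h$ with $E^+\perp E^-$. The flat connection
$\nabla_h+\varphi+\varphi^*$ then preserves the form $h|_{E^+}-h|_{E^-}$.
\item[(b)] Taking monodromy gives a bijection between isomorphism classes of admissible Higgs bundles of signature
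$(p,q)$ and conjugacy classes of completely reducible representations $\pi\to\U(p,q)$. Stable bundles correspond to
irreducible representations.
\item[(c)] The local data determine the boundary classes. The Jordan blocks of $R_{t,j}$ with eigenvalue $i\nu$ have
the same sizes as those of the monodromy at $t$ with eigenvalue $\exp(-2\pi i\alpha_{t,j}+4\pi\nu)$.
\item[(d)] For fixed local data, the bijection is a homeomorphism from the moduli space of Higgs bundles to the
relative character variety.
\end{itemize}
\end{thm}

We use (d) only for the assertions about connected components, and not for the existence of Lagrangian
representations.

A graded Higgs bundle is \textit{real} if it is defined over $\R$. This means that $c$ lifts to an antiholomorphic
involution $\tau$ of $E$, antilinear on fibers, which preserves the grading, the flags and $\varphi$. The link between
such structures and representations is familiar for closed surfaces, see \cite{BS}.

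\begin{lem}\label{realLag}
Let $E$ be a real graded Higgs bundle with standard weights, such that the eigenvalues of the $R_{t,j}$ lie in $i\R$.
\begin{enumerate}
\item If $E$ is polystable, the corresponding representation is Lagrangian.
\item If $E$ is semistable and the $R_{t,j}$ are diagonalizable, then the polystable bundle associated to $E$ is real
and graded, and has the same local data as $E$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $\varepsilon$ act by $\pm1$ on $E^\pm$. It sends $\varphi$ to $-\varphi$, which does not affect the equation for
harmonic metrics. So the finite group $\langle\varepsilon,\tau\rangle$ acts on the set of adapted harmonic metrics. By
Theorem \ref{nah}(a), this set is a product of spaces ${\rm GL}(m,\C)/\U(m)$, one for each isotypic component of $E$.
Evaluation at $o$ embeds it as a closed totally geodesic subspace of the space of Hermitian metrics on $E_o$, where
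our group acts by isometries. Cartan's fixed point theorem gives an invariant harmonic metric $h$. Then
$E^+\perp E^-$, and $\tau$ preserves the flat connection. The restriction of $\tau$ to $E_o$ is the required real
reflection.

2. The socle filtration of $E$ is canonical, so it is preserved by $\varepsilon$ and $\tau$. The sum of its successive
quotients is real, graded and polystable. Since $R_{t,j}$ is diagonalizable, every invariant graded subspace of
$G_{t,j}$ has an invariant graded complement. Hence the local data are unchanged.
\end{proof}

\section{Chains and real families}

\subsection{Real families of chains}

\begin{dfn}
A \emph{real family} is an algebraic family of Higgs bundles on $X$, defined over $\R$, whose base $T$ is a smooth
variety with $T(\C)$ connected and $T(\R)\neq\emptyset$. Its \emph{members} are the fibers over points of $T(\C)$.
\end{dfn}

Here $T(\R)$ is a totally real submanifold of $T(\C)$ of maximal dimension, hence Zariski dense. We will use this as
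follows: \textit{a Zariski open condition which holds for some member of a real family holds for some real member.}
In particular, we may replace $T$ by any non-empty Zariski open subset defined over $\R$.

A \textit{chain} is a Higgs bundle with a decomposition $V=\bigoplus_{i\in\Z}V_i$ into flagged bundles, such that
$\varphi(V_i)\subset V_{i-1}\otimes\omega$ and all the $R_{t,j}$ vanish. We will build chains by successive unobstructed
extensions. This device is used in \cite{GHS} and \cite{Sch} to compute motives and to count Higgs bundles.

\begin{prop}\label{chainsreal}
Every chain is a member of a real family of chains.
\end{prop}

\begin{proof}
First consider a \textit{thin} chain $L=L_a\oplus\dots\oplus L_b$, meaning that the $L_i$ are line bundles and the maps
$\varphi_i:L_i\to L_{i-1}\otimes\omega$ are non-zero for $a<i\leqslant b$. The flag of $L_i$ at $t$ is given by the
index $j_i(t)$ of its non-zero piece. The condition on residues says that $\varphi_i$ takes values in
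$L_{i-1}\otimes\omega(-D_i)$, where $D_i=\{t\in D: j_{i-1}(t)\leqslant j_i(t)\}$. Thus there are effective divisors
$Z,Z',Z_i$ such that
\[
L_b=\mathcal O(Z-Z'),\qquad L_{i-1}=L_i\otimes\omega^{-1}(D_i+Z_i),
\]
and $\varphi_i$ is the canonical section of $\mathcal O(Z_i)$. Letting the points of these divisors move
independently gives a real family, whose base is a power of $X$.

For a general chain $V\neq0$ we use induction on the rank. Let $a$ be the least index with $V_a\neq0$, and let $\xi$
be a non-zero linear form on the generic fiber of $V_a$. Let $V'_i\subset V_i$ be the subbundle whose generic fiber is
the kernel of $\xi\circ\varphi^{i-a}$. We obtain an exact sequence of chains
\begin{equation}\label{ext}
0\longrightarrow V'\longrightarrow V\longrightarrow L\longrightarrow0,
\end{equation}
where $L$ is thin with lowest term $L_a$. This sequence splits locally as a sequence of $\Z$-graded flagged bundles.
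It is therefore given by a class in $\HH^1$ of the complex
\[
C:\quad\cP(L,V')_0\longrightarrow\cS(L,V')_{-1}\otimes\omega,
\]
where subscripts denote degrees. By Lemma \ref{dual}, $\HH^2(C)$ is dual to the space of morphisms $g:V'\to L$ of
degree $1$. On $V'_{i-1}$ we have $\varphi^{i-a}g=g\varphi^{i-a}=0$, because $V'_{a-1}=0$. Since $\varphi^{i-a}$ is
injective on $L_i$, we get $g=0$. So $\HH^2(C)=0$.

Put $V'$ and $L$ in real families, the second consisting of thin chains. Let $T$ be the product of their bases, and
$y\in T(\C)$ the point corresponding to $(V',L)$. We shrink $T$ around $y$ so that it is affine. The complexes $C$ form
a complex $\mathcal C$ of vector bundles on $X\times T$, and the argument above shows that $\HH^2$ vanishes on every
fiber. Hence $\HH^1$ commutes with base change. We can thus find \v{C}ech $1$-cocycles $\zeta_1,\dots,\zeta_m$ of
$\mathcal C$, defined over $\R$, whose restrictions at $y$ span $\HH^1(C)$ over $\C$. The cocycle $\sum z_l\zeta_l$
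defines a real family of extensions over $T\times\A^m$, and \eqref{ext} is one of them.
\end{proof}

\subsection{Degenerating a Higgs bundle}\label{degen}

Let $E$ be a graded Higgs bundle. A \textit{transverse filtration} of $E$ is a finite decreasing filtration
$(F^i)_{i\in\Z}$ by graded subbundles, going from $E$ to $0$, such that $\varphi(F^i)\subset F^{i-1}\otimes\omega$. Then
$\Gr_FE=\bigoplus F^i/F^{i+1}$ is a graded Higgs bundle whose Higgs field has degree $-1$. It is the direct sum of two
Higgs bundles:
\begin{equation}\label{twochains}
\Gr_FE=V'\oplus V'',
\end{equation}
where $V'$ is the sum over $i$ of the parts of $F^i/F^{i+1}$ of sign $(-1)^i$, and $V''$ is the sum of the others. The
next lemma is a version of Simpson's iterated destabilizing modifications \cite{Si2}. We include a proof, as we
need to keep the grading.

\begin{lem}\label{filtration}
If $E$ is $\alpha$-semistable, it has a transverse filtration $F$ such that $\Gr_FE$ is $\alpha$-semistable.
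\end{lem}

\begin{proof}
Set $\Psi(F)=\sum_i\deg_\alpha F^i$, a finite sum as $\deg_\alpha E=0$. If $F^i=F^{i-1}$, then $F^i$ is invariant and
$\deg_\alpha F^i\leqslant0$. There are at most $N$ other indices, and the degrees of subbundles of $E$ are bounded
above. So $\Psi$ is bounded above. Let $\delta>0$ be the least positive value of $\deg_\alpha$ in rank at most $N$, and
choose $F$ with $\Psi(F)>\sup\Psi-\delta$.

Suppose that $V=\Gr_FE$ has an invariant subbundle $H$ with $\deg_\alpha H>0$. Write $V_i=F^i/F^{i+1}$, and let $H_i$ be
the saturation of the image of $H\cap\bigoplus_{l\geqslant i}V_l$ in $V_i$. Then $\bigoplus H_i$ is invariant, and its
degree is at least that of $H$ by Lemma \ref{degree}. Repeating this with the decomposition \eqref{twochains}, we may
assume that $H=\bigoplus H_i$ with each $H_i$ graded.

Let $\tilde F^{i+1}$ be the preimage of $H_i$ in $F^i$. Since $H$ is invariant, $\tilde F$ is a transverse filtration.
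Moreover $\deg_\alpha\tilde F^{i+1}=\deg_\alpha F^{i+1}+\deg_\alpha H_i$. Thus
$\Psi(\tilde F)=\Psi(F)+\deg_\alpha H\geqslant\Psi(F)+\delta$, a contradiction.
\end{proof}

The passage from $E$ to $\Gr_FE$ is realized by the \textit{Rees family} $(E_s)_{s\in\C}$. This is the bundle
$\bigoplus_is^{-i}F^i$ on $X\times\A^1$, with Higgs field $s\varphi$ and flags
$\bigoplus_is^{-i}(F^i_t\cap E_{t,j})$. Its pieces are free $\C[s]$-modules. We have $E_0=\Gr_FE$, and
$E_s\simeq(E,s\varphi)$ for $s\neq0$.

\section{Real Higgs bundles and Lagrangian representations}

\subsection{Main results}

\begin{thm}\label{mainU}
Let $\rho:\pi\to\U(p,q)$ be a completely reducible representation. Assume that
\begin{itemize}
\item[(a)] its boundary classes are elliptic, or
\item[(b)] $\rho$ is irreducible and $d(\rho)\min(p,q)<p+q$.
\end{itemize}
Then there is a Lagrangian representation with the same boundary classes, which is irreducible in case (b). It can be
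chosen in the connected component of $\rho$ in the relative character variety.
\end{thm}

For the existence statement in case (a), complete reducibility is not a restriction. Indeed, the closure of the
$\U(p,q)$-orbit of any representation contains a completely reducible one, and conjugacy classes of diagonalizable
elements are closed.

\begin{thm}\label{mainPU}
Let $n\geqslant1$, and let $A_1,\dots,A_k\in\PU(n,1)$ satisfy $A_1\cdots A_k=1$. Assume that the $A_i$ have no common
fixed point in $\partial\HCn$, or that none of them is parabolic. Then their conjugacy classes admit a Lagrangian
solution of \eqref{horn}.
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainU} in case (a)]
Let $E$ be the Higgs bundle of $\rho$. All its $R_{t,j}$ vanish, by Theorem \ref{nah}(c). Choose $F$ as in Lemma
\ref{filtration}. The members of the Rees family are semistable and have the same local data as $E$. In particular
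the two summands in \eqref{twochains} are chains. By Proposition \ref{chainsreal}, $E_0$ is a member of a real family
of graded Higgs bundles with these local data. Some real member is semistable, and Lemma \ref{realLag} gives a
Lagrangian representation. It has the boundary classes of $\rho$ by Theorem \ref{nah}(c). The semistable locus of the
real family is connected, so the last assertion follows from Theorem \ref{nah}(d).
\end{proof}

\subsection{Parabolic and loxodromic classes}

We say that a graded Higgs bundle has \textit{elementary residues} if, for all $t$ and $j$, either $R_{t,j}=0$ or
$R_{t,j}^2=b_{t,j}\,{\rm Id}$ for some real number $b_{t,j}\neq0$. In both cases, the pair $(G_{t,j},R_{t,j})$ is
determined by this equation and the dimensions of $G_{t,j}^\pm$.

\begin{prop}\label{back}
Let $E$ be a graded Higgs bundle with elementary residues. Assume that, for some transverse filtration $F$, the Higgs
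bundle $\Gr_FE$ has no non-zero odd endomorphism. Then $E$ is a member of a real family of graded Higgs bundles in
which the isomorphism classes of the pairs $(G_{t,j},R_{t,j})$ are constant.
\end{prop}

\begin{proof}
\textit{Step 1: the residues of the Rees family.} On a piece where $R^2=b\,{\rm Id}$, the residue of the Rees family
is given by two square matrices $\beta,\gamma$ over $\C[s]$, with $\beta\gamma=\gamma\beta=bs^2\,{\rm Id}$. Put $\beta$
in Smith normal form. Then
\[
\beta={\rm diag}(s^{a_l}),\qquad\gamma={\rm diag}(bs^{2-a_l}),\qquad a_l\in\{0,1,2\}.
\]
On the other pieces the residue is zero. So, in suitable bases of the pieces, the residues of $E_s$ form a tuple
$R(s)$ of matrices with entries in $\R[s]$, and $R(0)^2=0$.

\textit{Step 2: a smooth parameter space.} Fix $m$ such that the bundles $E_s^\pm(mD)$ are globally generated and
have no $H^1$, for all $s$. Consider the graded Higgs bundles with this property which have the same ranks, degrees and
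graded dimensions of pieces as $E$. Equip them with bases of all the spaces $G_{t,j}^\pm$ and $H^0(E^\pm(mD))$. These
objects are parametrized by a scheme $M$ of finite type over $\R$, carrying a universal family. It is built in the
usual way from two Quot schemes. The matrices of the $R_{t,j}$ define a morphism $r$ from $M$ to a real affine space
of tuples of odd matrices.

Let $M^\circ\subset M$ be the open set of Higgs bundles with no non-zero odd endomorphism. We claim that $r$ is smooth
on $M^\circ$. Let $V\in M^\circ(\C)$, and consider the problem of lifting an infinitesimal deformation of $V$ along a
small extension, with a prescribed lift of $r$. Lifts exist locally on $X$. Their infinitesimal automorphisms are the
even sections of $\cS(V,V)$, and two choices of the Higgs field differ by an odd section of $\cS(V,V)\otimes\omega$.
The bases of $H^0$ always lift, because $H^1=0$. So, as in \cite{BR} and \cite{Y}, the obstruction lies in $\HH^2$ of
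the complex
\[
\cS(V,V)_{\rm even}\xrightarrow{\ [\varphi,\,\cdot\,]\ }\cS(V,V)_{\rm odd}\otimes\omega .
\]
This group vanishes by Lemma \ref{dual}, which proves the claim. It follows that
\[
Y=\{(x,s)\in M^\circ\times\A^1:\ r(x)=R(s)\}
\]
is a smooth scheme defined over $\R$.

By semicontinuity, $E_s$ has no non-zero odd endomorphism for small $s$, and hence for all $s$. After choosing bases of
sections over $\C[s]$, the Rees family thus gives a section $\C\to Y(\C)$. Let $Y'$ be the connected component of
$Y(\C)$ containing it.

\textit{Step 3: a real point of $Y'$.} Refine the flags of $E_0$ by inserting the kernel $K_{t,j}$ of $R(0)$ in each
piece $G_{t,j}$. These kernels are homogeneous for both gradings, and $R(0)^2=0$. With the refined flags, the two
summands in \eqref{twochains} are therefore chains. By Proposition \ref{chainsreal}, their sum is the member at a
point $y$ of a real family with base $T$.

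Forget the refinement. The residue of a member on $G_{t,j}$ factors through a map $G_{t,j}/K_{t,j}\to K_{t,j}$, which
is injective at $y$. Shrinking $T$ around $y$, we may assume that it is injective everywhere. Shrinking again, we can
choose graded bases of the pieces, defined over $\R$, in which the residues have the constant matrices $R(0)$. Indeed,
one takes a basis of a complement of $K_{t,j}$, rescales its image, and completes it to a basis of $K_{t,j}$. We may
also assume that the open conditions defining $M^\circ$ hold on $T$, and choose bases of sections. We obtain a morphism
$T\to Y\cap\{s=0\}$ defined over $\R$.

The image of $y$ differs from the point $s=0$ of the Rees section only by a change of bases preserving $R(0)$. These
changes form the group of units of a complex algebra, which is connected. Hence $T(\C)$ maps into $Y'$, and $Y'$ has a
real point.

\textit{Step 4: conclusion.} The component $Y'$ is now defined over $\R$, and it is the base of a real family. Restrict
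this family to the open set $s\neq0$, and divide its Higgs field by $s$. The result is a real family containing
$E=E_1$, whose residues satisfy the same equations as those of $E$.
\end{proof}

To verify the hypothesis of Proposition \ref{back} we perturb the weights. Let ${\bf m}=(\dim G_{t,j})$ be the vector of
dimensions of the pieces of $E$. Call a system of weights $\alpha'$ with $\deg_{\alpha'}E=0$ \textit{generic} if
$\sum\alpha'_{t,j}m'_{t,j}\notin\Z$ for every integer vector $0\leqslant{\bf m}'\leqslant{\bf m}$ which is not
proportional to $\bf m$. Generic systems are dense among those with $\deg_{\alpha'}E=0$, since we only have to avoid a
locally finite union of hyperplanes.

\begin{lem}\label{noodd}
Let $V$ be a graded Higgs bundle of signature $(p,q)$, and let $d$ be the greatest common divisor of the dimensions of
its pieces. If $d\min(p,q)<p+q$ and $V$ is semistable for some generic $\alpha'$, then $V$ has no non-zero odd
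endomorphism.
\end{lem}

\begin{proof}
Let $g$ be any endomorphism of $V$. Its kernel and the saturation $I$ of its image are invariant. By Lemma
\ref{degree},
\[
0=\deg_{\alpha'}V\leqslant\deg_{\alpha'}\ker g+\deg_{\alpha'}I ,
\]
and both terms are non-positive. So $\deg_{\alpha'}\ker g=0$. By genericity, the dimensions of the pieces of $\ker g$
form the vector $(\rk\ker g/N)\,{\bf m}$. Hence $\rk\ker g$ is a multiple of $N/d$.

Now let $f\neq0$ be an odd endomorphism. Its characteristic polynomial is constant on $X$, and we work in the generic
fiber. If $f$ has an eigenvalue $\lambda\neq0$, set $e=\rk\ker(f-\lambda)^N$. The sum of the generalized eigenspaces of
$\lambda$ and $-\lambda$ is graded of dimension $2e$, and $f$ is an odd automorphism of it. So $p,q\geqslant e$.

If $f$ is nilpotent, set $e=\rk\ker f^2-\rk\ker f>0$. Then $f$ embeds $\ker f^2/\ker f$ in $\ker f$ and reverses
parity. Both graded parts of $\ker f^2$ thus have dimension at least $e$, and again $p,q\geqslant e$.

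In both cases $e$ is a positive multiple of $N/d$, which contradicts $\min(p,q)<N/d$.
\end{proof}

Combining Lemma \ref{filtration} for the weights $\alpha'$ with Lemma \ref{noodd} gives the following.

\begin{cor}\label{family}
The conclusion of Proposition \ref{back} holds for any graded Higgs bundle with elementary residues which satisfies
the hypotheses of Lemma \ref{noodd}.
\end{cor}

\begin{proof}[Proof of Theorem \ref{mainU} in case (b)]
Let $E$ be the Higgs bundle of $\rho$, and $\alpha$ its weights. Let $G$ be one of its pieces, with residue $R$. As $R$
is odd with imaginary eigenvalues, its minimal polynomial is a product $P_1\cdots P_u$ of factors of the form $x$ or
$x^2+\nu^2$, with $\nu>0$. The subspaces
\[
W_l=\ker\,(P_1\cdots P_l)(R),\qquad 0\leqslant l\leqslant u,
\]
are graded and invariant. Refining all the flags by these subspaces gives a Higgs bundle with elementary residues. By
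Theorem \ref{nah}(c), the dimensions of its pieces are the integers \eqref{defd}, so their greatest common divisor is
$d(\rho)$.

Since $E$ is $\alpha$-stable, it is $\alpha'$-stable for all weights $\alpha'$ of total degree zero on the refined flags
which are close enough to $\alpha$. Choose $\alpha'$ generic, and let $T$ be the base of the real family given by
Corollary \ref{family}.

Now return to the original flags and weights. For $y\in T(\C)$, each piece $G_y$ carries subspaces $W_{l,y}$, and its
residue $R_y$ satisfies $W_{l,y}\subset\ker\,(P_1\cdots P_l)(R_y)$. Let $T^\circ$ be the set of points where all these
inclusions are equalities and the member is $\alpha$-stable. It is Zariski open and contains the point corresponding
to $E$.

All members over $T^\circ$ have the local data of $E$. Indeed, the graded dimensions of the $W_{l,y}$ determine those
of $\ker R_y^a$ and $\ker(R_y^2+\nu^2)^a$, for all $a$ and $\nu$. The former give the number of nilpotent Jordan blocks of
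each size whose kernel has a given parity. The latter give the Jordan form of $R_y^2$ on the even part of the subspace
where $R_y$ is invertible, and this determines $R_y$ on that subspace up to even isomorphism.

The set $T^\circ$ is connected and contains a real point. We conclude by Lemma \ref{realLag} and Theorem \ref{nah}.
\end{proof}

\subsection{Groups preserving a complex line}\label{line}

From now on $X=\C{\rm P}^1$, unless otherwise stated. In $\U(1,1)$ the inequality of Theorem \ref{mainU}(b) can fail.
The next result shows that adding a definite summand removes the difficulty.

\begin{prop}\label{fuchsian}
Let $\rho_1:\pi\to\U(1,1)$ and $\rho_2:\pi\to\U(m)$, $m\geqslant1$, be irreducible. Assume that each boundary class of
$\rho_1$ is scalar or loxodromic. Then there is a Lagrangian representation in $\U(m+1,1)$ with the boundary classes of
$\rho_1\oplus\rho_2$.
\end{prop}

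\begin{proof}
Call a puncture loxodromic if the class of $\rho_1$ is loxodromic there. There are at least three such punctures, as
otherwise the image of $\rho_1$ would be abelian. Let $V_1,V_2$ be the Higgs bundles of $\rho_1,\rho_2$, with flags
indexed by a common system of standard weights $\alpha$.

At a loxodromic puncture, $V_1$ has a single non-zero piece, of dimension $2$, on which $R^2$ is a negative scalar. All
other residues $R_{t,j}$ of $V_1$ and $V_2$ vanish. We refine the flags so that this piece has an index of its own, at
which the piece of $V_2$ is zero. It may be placed before or after the piece of $V_2$ with the same weight. We place it
before at one loxodromic puncture $t'$, and after at another one $t''$.

For $\{a,b\}=\{1,2\}$ consider
\[
C_{ab}:\quad\cP(V_a,V_b)_{\rm even}\longrightarrow\cS(V_a,V_b)_{\rm odd}\otimes\omega .
\]
This is a well-defined complex, since the residues vanish at every index where both bundles have a non-zero piece. Its
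$\HH^1$ parametrizes graded extensions of $V_a$ by $V_b$ with the same pairs $(G_{t,j},R_{t,j})$ as $V_1\oplus V_2$. By
Serre duality, $\chi(C_{ab})=\chi(\cP(V_a,V_b)_{\rm even})+\chi(\cP(V_b,V_a)_{\rm odd})$. Hence, by Riemann--Roch,
\begin{align*}
\chi(C_{12})+\chi(C_{21})&=\chi(\cP(V_1,V_2))+\chi(\cP(V_2,V_1))\\
&=4m-\sum_{t\in D}\Big(2m-\sum_j\dim G_{t,j}(V_1)\dim G_{t,j}(V_2)\Big).
\end{align*}
Each term of the outer sum is non-negative, and equals $2m$ at a loxodromic puncture. So the total is at most $-2m$,
and one of the two groups $\HH^1$ is non-zero. A non-zero class gives an extension
\[
0\longrightarrow V_b\longrightarrow E\longrightarrow V_a\longrightarrow0 .
\]
This does not split even after forgetting the grading and the refinement. Indeed, the even part of a splitting is a
splitting, and the refining subspaces are sums of eigenspaces of the residues, so that morphisms preserve them. Thus
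$E$ is $\alpha$-semistable, and $V_b$ is its only proper non-zero invariant subbundle of $\alpha$-degree zero.

If $b=1$, slightly lower the weight of the piece of $V_1$ at $t'$. If $b=2$, slightly raise it at $t''$. Then shift all
weights at that puncture to restore the total degree to zero. In both cases the degree of $V_b$ becomes negative. After
a further small perturbation we obtain generic weights for which $E$ is stable.

The residues of $E$ are elementary, and one of its pieces has dimension $2$. So $d\leqslant2<m+2$, and Corollary
\ref{family} applies. Some real member of the resulting family is $\alpha$-semistable. Forget the refinement of its
flags. On each piece its residue is block triangular, with diagonalizable blocks having no common eigenvalue. So it is
diagonalizable, and the local data are those of $V_1\oplus V_2$. Lemma \ref{realLag} concludes the proof.
\end{proof}

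\begin{proof}[Proof of Theorem \ref{mainPU}]
Lift the $A_i$ to elements of $\U(n,1)$ with product $1$, and let $\rho$ be the corresponding representation. An
orthogonal sum of Lagrangian representations is Lagrangian, so we may treat orthogonal summands separately.

Assume first that the $A_i$ fix a point of $\partial\HCn$. By hypothesis they are then diagonalizable. Project $\rho$
to the Levi factor $\C^*\times\U(n-1)$ of the stabilizer of this point. The result is a limit of conjugates of $\rho$,
so it has the same boundary classes. Theorem \ref{mainU}(a) applies to the factor $\U(n-1)$. The factor $\C^*$ acts by
${\rm diag}(\lambda,1/\bar\lambda)$ on a plane with form $2{\rm Re}(x\bar y)$. The real reflection
$(x,y)\mapsto(\bar y,\bar x)$ conjugates each of these matrices to its inverse, so this summand is Lagrangian by
section \ref{lagrep}.

Now assume that there is no common fixed point in $\partial\HCn$. Then every invariant subspace is non-degenerate. So
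$\rho$ is the orthogonal sum of an irreducible representation $\rho_1$ of signature $(l,1)$, $l\geqslant0$, and of
irreducible definite representations. Theorem \ref{mainU} applies to the latter. It also applies to $\rho_1$ unless
$l\geqslant1$ and $d(\rho_1)=l+1$, since $d(\rho_1)$ divides $l+1$.

In that case, each boundary monodromy of $\rho_1$ is scalar or has two isotropic eigenspaces of dimension $(l+1)/2$.
They are not all scalar, so $l=1$. If $n\geqslant2$ there is a definite summand $\rho_2$, and we apply Proposition
\ref{fuchsian} to $\rho_1\oplus\rho_2$.

If $n=1$, the non-trivial $A_i$ are hyperbolic isometries of the disk, and there are at least three of them. Gluing
right-angled hexagons gives a right-angled polygon whose alternate sides have half their translation lengths. We take
the reflections in the remaining sides, and repeat a reflection whenever $A_i=1$.
\end{proof}

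\section{Applications and examples}

\subsection{Polygon groups}

Let $k\geqslant3$ and $m_1,\dots,m_k\geqslant2$, and consider the Coxeter group
\[
W=\langle s_1,\dots,s_k\mid s_i^2=(s_is_{i+1})^{m_i}=1\rangle\qquad(s_{k+1}=s_1).
\]
Its rotation subgroup $\Gamma$ is generated by the elements $\gamma_i=s_is_{i+1}$, with relations
$\gamma_i^{m_i}=\gamma_1\cdots\gamma_k=1$.

\begin{cor}
Every connected component of the $\U(p,q)$-character variety of $\Gamma$ contains a representation which extends to
$W$, with each $s_i$ acting as a real reflection.
\end{cor}
\begin{proof}
Elements of finite order are elliptic, so Theorem \ref{mainU}(a) applies. The relations
$(\sigma_i\sigma_{i+1})^{m_i}=1$ hold because the boundary classes are unchanged.
\end{proof}

\subsection{Commutators}

As in the proof of Theorem \ref{mainPU}, a non-scalar element $A$ of $\U(n,1)$ with $n\geqslant2$ satisfies $d(A)<n+1$.
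So Theorem \ref{mainU} applies to every irreducible representation in $\U(n,1)$, $n\geqslant2$, in any genus.

\begin{cor}
Let $(A,B)$ be an irreducible pair in $\U(n,1)$, $n\geqslant2$. Then $[A,B]$ is conjugate to $[C,\sigma C\sigma]$, for
some $C\in\U(n,1)$ and some real reflection $\sigma$.
\end{cor}
\begin{proof}
Take $X=\C/\Z[i]$, $c(z)=i\bar z$, $o=0$ and $D=\{(1+i)/2\}$. Then $c$ exchanges the two standard generators of $\pi$,
and their commutator encircles the puncture.
\end{proof}

By Theorem 4.1 of \cite{PW}, if $A=\sigma_1\sigma_2$ and $B=\sigma_2\sigma_3$ have no common fixed point in
$\overline{{\rm H}^2_\C}$, then $[A,B]$ has a fixed point there with a real positive eigenvalue. Theorem \ref{mainU} for
the sphere with three punctures therefore gives the following.

\begin{cor}
Every irreducible pair $(A,B)$ in $\U(2,1)$ can be deformed, keeping the conjugacy classes of $A$, $B$ and $AB$, to an
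irreducible pair whose commutator has a fixed point in $\overline{{\rm H}^2_\C}$ with a real positive eigenvalue.
\end{cor}

\subsection{Classes with no Lagrangian solution}\label{examples}

\paragraph{The inequality in Theorem \ref{mainU}(b):}
Let $A,B\in{\rm SU}(1,1)$ generate the modular punctured torus group, with $\Tr A=\Tr B=\Tr AB=3$. The triple
$(A,B,(AB)^{-1})$ is irreducible, and $d\min(p,q)=2=p+q$. Any solution in the same classes of $\U(1,1)$ satisfies
$\Tr[A,B]=9+9+9-27-2=-2$. So the axes of $A$ and $B$ cross, and have no common perpendicular. No real reflection can
reverse both of them, and there is no Lagrangian solution.

\paragraph{The hypothesis of Theorem \ref{mainPU}:}
Let $n\geqslant3$, and let $A\in\U(n,1)$ be loxodromic with eigenvalues $2,1,\dots,1,1/2$. For a non-zero null vector
$v$, let $P_v(x)=x+i\langle x,v\rangle v$. This is a parabolic element fixing $v$. Choose a null eigenvector $v_0$ of $A$,
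and consider the classes of $A$, $P_{v_0}$ and $(AP_{v_0})^{-1}$ in $\PU(n,1)$.

Up to conjugation, any solution begins with $A$ and some $P_v$, where the eigenvalues of $AP_v$ are those of $A$
multiplied by a number $\zeta$ of modulus one. Since $A$ fixes a subspace of dimension $n-1\geqslant2$, the matrix $AP_v$
has the eigenvalue $1$, so $\zeta=1$. Comparing traces gives $\langle Av,v\rangle=0$. Orthogonal null vectors of
$\C^{n,1}$ are proportional, so $v$ is an eigenvector of $A$.

If $A=\sigma_1\sigma_2$ and $P_v=\sigma_2\sigma_3$, then $\sigma_2$ exchanges the two boundary fixed points of $A$ and
fixes that of $P_v$. This is impossible. The same obstruction appears for $n=2$ in section 4.2 of \cite{PW}.

\vspace{.3cm}
{\bf Question:} Does the conclusion of Theorem \ref{mainU}(b) hold for all irreducible representations when $p\neq q$?

\end{document}
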